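# The infrared spectrum of decaying Burgers turbulence: breakdown of self-similarity and exact corrections to the permanence of large eddies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the energy spectrum of inviscid Burgers turbulence departs, at small wavenumbers, from a Gaussian initial spectrum $E_0(k)\sim|k|^n$. For $n>1$ we prove that the long-time spectrum is the sum of the initial spectrum and Kida's spectrum, with an error that is uniform down to $k=0$. This establishes the three scaling regions predicted for $1<n<2$. For $-3<n<1$ a subleading term $k^2$ has been proposed on numerical grounds. We show that this holds only for $n\ge0$. The first correction is of order $|k|^{n+2}$ for $-1<n<0$, $|k|\ln|k|$ for $n=-1$, and $|k|^{2n+3}$ for $-3<n<-1$, $n\ne-2$. For $n<-1$, perturbation theory is correct up to a term $k^2E_0(k)$, whose coefficient is exactly $t^2$ times the energy dissipated in shocks.

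## I. Introduction

This paper concerns the limit $\nu\to0$ of the Burgers equation

$$\partial_tv+v\,\partial_xv=\nu\,\partial_x^2v \tag{1}$$

with a Gaussian initial velocity of spectrum $E_0(k)\sim|k|^n$. The problem is a test case for theories of decaying turbulence, and it is also the one-dimensional adhesion model of cosmology. The principle of permanence of large eddies says that the spectrum keeps its initial form as $k\to0$. We ask by how much the spectrum deviates from that form.

For $n>1$ the long-time state was found by Kida [1], and convergence in law was proved by Molchanov, Surgailis and Woyczynski [2]. Gurbatov *et al.* [3] found, by matching inner and outer asymptotics, that for $1<n<2$ the spectrum has three regions, $|k|^n$, $k^2$ and $k^{-2}$. The effect has since been studied for Navier–Stokes turbulence as well [4, 5]. It does not follow from convergence in law, because the first region holds a vanishing fraction of the energy, and we know of no earlier proof.

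Noullez, Gurbatov, Aurell and Simdyankin [6] assembled a picture for all $n$ from scaling arguments and simulations. For $-3<n<1$ they proposed a subleading term $k^2$, which they displayed for $n=0$. Exact solutions in this range are available for $n=0$ [7, 8] and $n=-2$ [9, 10].

In cosmology, the spectrum is commonly split into a propagated part and a mode-coupling part [11]. Bernardeau and Valageas [12] expressed the Burgers propagators through the velocity distribution and the shock masses. Effective field theory adds to the perturbation series of free streaming (the Zel'dovich approximation) a term $k^2E_0(k)$, whose coefficient is fitted or measured [13]. We use the first two ideas, and we prove an expansion of the third type with its coefficient identified.

Section II states the results and proves a splitting lemma. Sections III and IV apply it to $n>1$ and $0\le n\le1$. Section V treats $-3<n<0$ by means of an exact equation for pairs of particles. Section VI discusses the results, and the Appendix contains the technical estimates.

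## II. Large-time decay and the spectrum at small wavenumbers

With $v=-\partial_x\psi$, the inviscid solution is

$$\psi(x,t)=\max_a\Big[\psi_0(a)-\frac{(x-a)^2}{2t}\Big],\qquad v(x,t)=\frac{x-a(x,t)}{t},\tag{2}$$

where $a(x,t)$ is the maximizer. The velocity correlation is $B(x,t)=\int E(k,t)e^{ikx}dk$, and the energy is $E(t)=B(0,t)$. The initial variances of $v$ and $\psi$ are $\sigma_v^2$ and $\sigma_\psi^2$. We write $\hat R(k)=(2\pi)^{-1}\int R(x)e^{-ikx}dx$ and $\|F\|_p=\langle|F|^p\rangle^{1/p}$. Positive constants $c,C$ may change from line to line.

For $n\ge1$ we take $E_0=\alpha^2|k|^nb_0(k)$, where $b_0\ge0$ is an even Schwartz function with $b_0(0)=1$.

For $-3<n<1$ we take $E_0=\alpha^2|k|^n$. When $n<0$ this is the limit, as $k_{\rm i}\to0$ and $k_{\rm u}\to\infty$, of

$$\frac{\alpha^2}{\Gamma(-n/2)}\int_{k_{\rm u}^{-2}}^{k_{\rm i}^{-2}}\tau^{-n/2-1}e^{-\tau k^2}d\tau .\tag{3}$$

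For $n\le-1$ the velocity is not homogeneous, and $E(k,t)$ means the weak limit on $k\ne0$ as these cutoffs are removed. We prove that this limit exists and is a continuous function.

### A. Results

For $n>1$, define $L(t)$ and $h(t)>0$ by

$$L^2=t\sigma_\psi/h,\qquad L=2\pi(\sigma_\psi/\sigma_v)\,e^{h^2/2},\tag{4}$$

so that $L\sim(t\sigma_\psi)^{1/2}\ln^{-1/4}t$. Let $(a_i,y_i)$ be a Poisson process of intensity $e^{-y}da\,dy$. Let $R_\infty$ be the covariance of $\Psi(x)=\max_i[y_i-(x-a_i)^2/2]$. Kida's spectrum is $\tilde E_\infty(\kappa)=\kappa^2\hat R_\infty(\kappa)$. It behaves as $a_+\kappa^2$ at small $\kappa$, with $a_+\approx1.08$, and is proportional to $\kappa^{-2}$ at large $\kappa$ [3, 6].

**Theorem 1.** *Let $n>1$, or let $E_0\not\equiv0$ be a Schwartz spectrum vanishing near $k=0$. For every $K$, as $t\to\infty$,*

$$E(k,t)=E_0(k)+\frac{L^3}{t^2}\Big[\tilde E_\infty(kL)+o(k^2L^2)\Big]\tag{5}$$

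*uniformly in $0<|k|\le K/L$. If $1<n<2$, then for each $z\neq0$*

$$\frac{E(zk_{\rm s},t)}{E_0(zk_{\rm s})}\to1+|z|^{2-n},\qquad k_{\rm s}=\Big(\frac{\alpha^2t^2}{a_+L^5}\Big)^{1/(2-n)}.\tag{6}$$

For $n\le1$ put $L=(\alpha t)^{2/(n+3)}$.

**Theorem 2.** *Let $n=1$. For large $t$ and $|k|L\le c$,*

$$c\,k^2L^5/t^2\le E(k,t)-E_0(k)\le C\,k^2L^5/t^2.$$

For $n<1$, scaling gives $E(k,t)=L^3t^{-2}\tilde E(|k|L)$. For $-1<n<1$ it also gives $E(t)=a_nL^2/t^2$, which defines $a_n$. For $n<0$ put

$$\mu=-n-1,\qquad \lambda=\frac{\pi}{\Gamma(\mu)\sin(\pi\mu/2)},\tag{7}$$

with $\lambda=2$ at $\mu=0$.

**Theorem 3.** *As $\kappa\downarrow0$, the following expansions hold, with $A_n>0$.*

| Exponent | $\tilde E(\kappa)-\kappa^n$ |
|---|---|
| $0<n<1$ | $(A_n+o(1))\,\kappa^2$ |
| $n=0$ | $-(A_0+o(1))\,\kappa^2$ |
| $-1<n<0$ | $-(a_n+o(1))\,\kappa^{n+2}$ |
| $n=-1$ | $-2\kappa\ln(1/\kappa)+O(\kappa)$ |

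*For $-3<n<-1$, the dissipated energy $\sigma_v^2-E(t)$ tends to a limit $d_nL^2/t^2$ as the cutoffs are removed, with $0<d_n<\infty$, and*

$$\tilde E(\kappa)=\kappa^n\Big[\sum_{0\le j\le 2/(n+3)}c_j\,\kappa^{j(n+3)}+d_n\kappa^2+o(\kappa^2)\Big],\tag{8}$$

$$c_j=\frac{\lambda}{\pi\,j!}\Big(-\frac\lambda\mu\Big)^j\,\Gamma\big((j+1)\mu\big)\sin\frac{(j+1)\pi\mu}{2}.$$

Here $c_0=1$. The coefficient $c_1$ is negative for $-2<n<-1$ and positive for $n<-2$. The solvable cases $n=0$ and $n=-2$ are included for completeness.

### B. Splitting of the spectrum

Let $t=1$. Put $u(x)=a(x)-x$ and $\phi(k)=\langle e^{iku}\rangle$. Let $D(x)=\langle(\psi_0(x)-\psi_0(0))^2\rangle$ and $M_j=\max_{[j,j+1]}\psi_0$.

**Lemma 1.** *Let $\psi_0$ be continuous and Gaussian, with centered homogeneous increments and with $D\in C^2(0,\infty)$. Suppose that some affine functional $Y$ of $\psi_0$ satisfies*

$$\|M_j-Y\|_p\le C_p(1+|j|)\quad\text{for all }j\in\mathbb Z,\ p<\infty.\tag{9}$$

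*Then $u$ and $\psi(0)-Y$ have bounded moments of every order, and*

$$E(k)=E_0(k)|\phi(k)|^2+k^2\hat R(k),\tag{10}$$

*where $R$ is a covariance function satisfying*

$$0\le R(x)\le\frac{C}{1+x^2}+C\sup_{y\ge\max(2,|x|/2)}|D''(y)|.\tag{11}$$

*All bounds depend only on the constants $C_p$.*

*Proof.* Let $\psi^\ell(x)$ be the maximum (2) restricted to $|a-x|\le\ell$. By (9), the variable $\Lambda=1+\sup_j|M_j-Y|(1+|j|)^{-3/2}$ has bounded moments. We have $\psi_0(a)-Y\le a^2/4+C\Lambda^4$ and $\psi^1(0)-Y\ge-\Lambda$. Hence $u(0)^2+|\psi(0)-Y|\le C\Lambda^4$. For $\ell\ge1$ this gives

$$\|\psi(0)-\psi^\ell(0)\|_2\le\|\psi(0)-\psi^1(0)\|_4\,P(|u|>\ell)^{1/4}\le C\ell^{-2}.$$

The maximizer is almost surely unique, so the gradient of $\psi(x)$ with respect to $\psi_0$ is the unit mass at $a(x)$. By Gaussian integration by parts, the projection of $\psi(x)$ on affine functionals of $\psi_0$ is a constant plus $\int\psi_0(x+y)P(u\in dy)$. The remainder $N(x)$ is homogeneous and uncorrelated with $\psi_0$. Taking $R$ to be its covariance gives (10), with $R(0)\le\|\psi(0)-Y\|_2^2$.

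Define $R^\ell$ in the same way from $\psi^\ell$. Since projections decrease norms, $|R-R^\ell|\le C\ell^{-2}$.

Hu's inequality [14] states that convex functions $F,G$ of a standard Gaussian vector satisfy ${\rm Cov}(F,G)\ge\langle\nabla F\rangle\cdot\langle\nabla G\rangle$. Maxima are convex, so $R^\ell\ge0$ for every $\ell$. Therefore $R\ge0$.

For the upper bound we use the standard interpolation formula ${\rm Cov}(F,G)=\int_0^1\langle\nabla F\cdot\nabla G_s\rangle ds$, where $G_s$ is evaluated on a copy of the data having correlation $s$ with the original. Let $u$ be the displacement for $\psi^\ell(0)$, and $u_s$ the displacement for $\psi^\ell(x)$ in the copy. Removing the linear part subtracts the integrand at $s=0$, so

$$R^\ell(x)=-\tfrac12\int_0^1\big\langle D(x+u_s-u)-D(x+u_0-u)\big\rangle\,ds.\tag{12}$$

The law of $u_s$ does not depend on $s$. We may therefore replace each $D(x+u_s-u)$ in (12) by the double difference

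$$D(x+u_s-u)-D(x+u_s)-D(x-u)+D(x).$$

For $|x|\ge4$ take $\ell=|x|/4$. The double difference is then at most $|u||u_s|\sup_{y\ge|x|/2}|D''(y)|$ in absolute value. Restricting the maximum does not increase $|u|$, and (11) follows. For $|x|<4$ use $R(x)\le R(0)$. ∎

## III. Homogeneous potential; $(n>1)$ or an infrared cutoff

We prove Theorem 1 in units where $\sigma_\psi=\sigma_v=1$. For some $\delta>0$, the correlation $\rho$ of the potential is $O(|x|^{-\delta})$ and $B_0=O(|x|^{-2-\delta})$.

Consider the rescaled potential $f(a)=h[\psi_0(La)-h]$. By (4), its evolution to time 1 is $\Psi_t(x)=h[\psi(Lx,t)-h]$. In this section $M_j$, $u$ and $R$ refer to $f$.

Appendix A shows that, for large $t$,

$$P(M_0>y)\le2e^{-y}\quad(y\ge0),\qquad P(M_0\le-y)\le Ce^{-y}\quad(0\le y\le h),\tag{13}$$

and that all moments of $M_0$ are bounded. Thus (9) holds with $Y=0$, uniformly in $t$. The structure function of $f$ has second derivative $O(h^2L^{-\delta}|x|^{-2-\delta})$. Lemma 1 gives $0\le R\le C/(1+x^2)$, uniformly in $t$.

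We next identify the limit of $R$. Since $\rho(x)\ln x\to0$, a classical theorem [15, Chaps. 8–9] applies. The maxima of $f$ over finitely many disjoint bounded intervals $J$ converge jointly to independent variables with distribution functions $\exp(-|J|e^{-y})$. These are the corresponding maxima of the Poisson process.

Since $u$ is tight, approximating the parabola by step functions gives $(\Psi_t(0),\Psi_t(x))\to(\Psi(0),\Psi(x))$ in law, as in [2]. The moment bounds then give convergence of the covariances.

The linear part of $\Psi_t$ has variance $h^2\langle\rho(L(u-u'))\rangle$, where $u'$ is an independent copy of $u$. For any interval $J$ of length $2L^{-1/2}$, Rice's formula and (13) give

$$P(u\in J)\le P\big(\max_Jf>-h\big)+P\big(M_0\le\tfrac12-h\big)\le CL^{-1/2}e^{h}+Ce^{-h}\le Ce^{-h}.$$

That variance is therefore at most $Ch^2(e^{-h}+L^{-\delta/2})$, which tends to zero.

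It follows that $R\to R_\infty$ pointwise, and in $L^1$ by dominated convergence. Hence $\hat R\to\hat R_\infty$ uniformly on the whole line. In the original variables, (10) becomes

$$E(k,t)=E_0(k)\big[1+O(k^2L^2)\big]+k^2L^5t^{-2}\big[\hat R_\infty(kL)+o(1)\big].$$

For $|k|\le K/L$ we have $E_0(k)=o(L^3/t^2)$, because $L^3/t^2=1/(Lh^2)$. This proves (5).

### A. Breakdown of self-similarity; $(1<n<2)$

When $t\to\infty$ and $kL\to0$ in any manner, (5) reads

$$E(k,t)\sim\alpha^2|k|^n+a_+k^2L^5/t^2.$$

For $1<n<2$ the two terms are equal at $k_{\rm s}$, and $(k_{\rm s}L)^{2-n}\propto h^2L^{1-n}\to0$. This proves (6). ∎

For $n\ge2$, including the borderline value, the second term dominates all the way down to $k=0$.

## IV. Non-homogeneous potential; $(0\le n\le1)$

We first need a lower bound on $R$ in the setting of Lemma 1. The function $\psi(x)+x^2/2$ is convex, so $\psi(1)-2\psi(0)+\psi(-1)\ge-1$. The linear part of this second difference is a centered Gaussian variable $Z$, with

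$$\langle Z^2\rangle=\int4(1-\cos k)^2k^{-2}E_0|\phi|^2dk.$$

The remainder is at least $-1-Z$. Combining this with (10),

$$16R(0)\ge\langle(Z-1)_+^2\rangle,\qquad R(0)-R(x)\le\tfrac12\langle u^2\rangle x^2.\tag{14}$$

Since $R\ge0$ and $|\phi|^2\ge1-k^2\langle u^2\rangle$, these inequalities bound $\hat R(0)$ below by a positive constant.

### A. Self-similar data; $(0\le n<1)$

Put $\alpha=t=1$. The potential is a fractional Brownian motion, so (9) holds with $Y=\psi_0(0)$. For $n>0$ we have $D''=O(x^{-n-1})$, and for $n=0$ we have $D''=0$ on $(0,\infty)$. In both cases $R$ is integrable by (11). Therefore

$$\tilde E(\kappa)=\kappa^n\big[1-a_n\kappa^2+o(\kappa^2)\big]+\kappa^2\big[\hat R(0)+o(1)\big].$$

For $n>0$ this proves the claim, with $A_n=\hat R(0)>0$.

For $n=0$ the two corrections have the same order, and it remains to find the sign. The velocity $v(x,1)$ is a nondecreasing functional of the white noise $v_0$. By Harris's inequality, nondecreasing functions of independent variables are nonnegatively correlated. Restricting (2) to finer and finer grids, we obtain $B\ge0$.

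A nonnegative correlation function with bounded spectral density is integrable. Thus $1-\tilde E(\kappa)=(2\pi)^{-1}\int B(x)(1-\cos\kappa x)dx$, and Fatou's lemma gives $A_0\ge(4\pi)^{-1}\int x^2B\,dx>0$. ∎

### B. The marginal case; $(n=1)$

Acosta [16] proved the following. Suppose centered Gaussian fields on $[0,1]$ have covariance $-\ln\max(\varepsilon,|x-y|)+O(1)$, and mean square increments $O(|x-y|/\varepsilon)$ for $|x-y|\le\varepsilon$. Then their maxima, minus suitable constants, have exponential tails uniformly for small $\varepsilon$.

The rescaled potential $\psi_0(La)/\alpha$ evolves for unit time and has spectral density $|k|^{-1}b_0(k/L)$. Split it into independent parts $f_<$ and $f_>$, using the spectral weights $e^{-k^2}$ and $1-e^{-k^2}$.

The field $f_>/\sqrt2$ is homogeneous and satisfies Acosta's hypotheses with $\varepsilon=1/L$. The derivative $f_<'$ is homogeneous with bounded variance. So (9) holds uniformly in $t$, with $Y$ equal to $f_<(0)$ plus a constant. Also $D''=O(x^{-2})$ uniformly.

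By (11) and (14), $c\le\hat R(\kappa)\le C$ for $|\kappa|\le c$. The first term of (10) differs from the initial spectrum by $O(|\kappa|^3)$. This proves Theorem 2. ∎

## V. Negative spectral exponents; $(-3<n<0)$

For $n<0$ the bound (11) is not integrable, and we turn to Lagrangian variables. Put $\alpha=t=1$ and $k>0$, and recall that $\mu=-n-1\in(-1,2)$.

The Lagrangian map $X(q)$ is the inverse of $a(x)$. It is the derivative of the convex envelope $U^c$ of $U(q)=q^2/2-\psi_0(q)$. The *block* $I(q)$ is the maximal interval containing $q$ on which $X$ is constant. It may be a single point. Define

$$\xi=X-q,\qquad \Delta X=X(q)-X(0),\qquad\Delta\xi=\Delta X-q,$$

$$g(q)=\langle e^{ik\Delta X}\rangle,\qquad V(q)=\langle\Delta\xi^2\rangle .$$

We have $\langle\Delta\xi\rangle=0$. Appendix B shows that $\Delta X$ converges in every $L^p$ as the cutoffs are removed. It also gives, uniformly in the cutoffs,

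$$\begin{gathered}\langle|I(0)|^p\rangle\le C_p,\qquad \langle\Delta X^3\rangle\le Cq\quad(0\le q\le1),\\ \|\Delta\xi\|_p^2\le C_p\Big(1+\int_1^qs^{\mu-1}ds\Big)\quad(q\ge1).\end{gathered}\tag{15}$$

Whenever $v$ is homogeneous, $\xi(0)$ has the law of $v(0,1)$. Indeed, for almost every $y$, the event $X(0)>y$ coincides with $v(y,1)>y$ up to a null set.

Put $\beta=B_0'$. This function is odd. For the spectra (3), which are mixtures of Gaussians, direct differentiation gives

$$0\le-\beta(q)\le\lambda q^{\mu-1},\qquad|\beta'(q)|\le Cq^{\mu-2}\qquad(q>0).$$

In the limit, $\beta=-\lambda q^{\mu-1}$.

### A. An equation for pairs of particles

Put $\theta(q)=ik+k^2\beta(q)$. Freely streaming particles would satisfy $g'=\theta g$. The next result shows that shocks add to this equation only the derivative of a decaying function.

**Proposition 2.** *For the pure power law there is a function $r$ on $[1,\infty)$, with $|r(q)|\le Cq^{\mu-2}$ uniformly in $k$, such that*

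$$(g-k^2r)'=\theta g,\tag{16}$$

$${\rm Im}\,(g-k^2r)(y)=\int_0^y\big(k\,{\rm Re}\,g+k^2\beta\,{\rm Im}\,g\big)dq.\tag{17}$$

*Moreover $V=V_*+O(q^{\mu-2})$ for $q\ge1$, where, for some constant $\omega$,*

$$V_*(q)=\begin{cases}2\lambda q^\mu/\mu+2a_n,&\mu<0,\\ 4\ln q+\omega,&\mu=0,\\ 2\lambda q^\mu/\mu-2d_n,&\mu>0.\end{cases}\tag{18}$$

*Proof.* We begin with the cutoffs in place, so that $v_0$ is smooth and homogeneous.

A bar denotes the average over blocks, in each variable. Thus $X=\overline{q+v_0}$, and $\bar\beta$ is the average of $\beta(p'-p)$ over $(p,p')\in I(0)\times I(q)$.

Let $F(p,p')$ be an integrable random function that is covariant under translations. Then

$$\int\langle\bar F(0,q)\rangle dq=\int\langle F(0,q)\rangle dq.\tag{19}$$

Indeed, averaging in the second variable preserves the integral, and homogeneity allows the roles of the two variables to be exchanged.

*The exact identity.* By Appendix C, the gradient of $\xi(q)$ with respect to $v_0$ is the uniform probability measure on $I(q)$. Let $F(q)=\varphi(\xi(q))$, where $\varphi$ is smooth with bounded derivative. The Wiener chaos expansion, with symmetric kernels $f_m$, gives

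$$\langle F(q)F(0)^*\rangle=\sum_m m!\int|f_m|^2e^{iq(k_1+\dots+k_m)}\prod_jE_0(k_j)\,dk_j .$$

By symmetry, differentiation in $q$ inserts the factor $im k_1$. The factor $m$ alone would produce the mean scalar product of the gradients of $F(q)$ and $F(0)$. The factor $ik_1$ replaces the kernel $B_0$ of this scalar product by $\beta$.

The differentiated series is absolutely bounded by $\sup|\varphi'|^2\int|k|E_0\,dk$, because the gradient is $\varphi'$ times a probability measure. We obtain the following form of Price's differentiation formula [17]:

$$\frac{d}{dq}\langle F(q)F(0)^*\rangle=\big\langle\varphi'(\xi(q))\,\varphi'(\xi(0))^*\,\bar\beta\big\rangle.\tag{20}$$

With $\varphi(\xi)=e^{ik\xi}$, this is (16) on the whole line, where

$$r(y)=-\int_y^\infty\big\langle e^{ik\Delta X}(\bar\beta-\beta(q))\big\rangle\,dq.\tag{21}$$

By (19), the integrand is integrable over $\mathbb R$ with integral zero. Its imaginary part is even in $q$. Hence ${\rm Im}\,r(0)=0$, which gives (17).

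*The bound on $r$.* Let $y\ge1$, and let $\mathcal A$ be the event $y\in I(q)-I(0)$. Outside $\mathcal A$, the condition $p'-p>y$ holds on all of $I(0)\times I(q)$ or on none of it. The phase $e^{ik\Delta X}$ is constant on this rectangle, and $\bar\beta-\beta$ has mean zero there. By (19), only $\mathcal A$ contributes to (21).

Put $\ell=|I(0)|+|I(q)|$. On $\mathcal A$ we have $|q-y|\le\ell$. If $\ell\le y/2$, then $|\bar\beta-\beta|\le C\ell y^{\mu-2}$. By (15), this case contributes at most

$$Cy^{\mu-2}\int\langle\ell\,1_{\{|q-y|\le\ell\}}\rangle dq\le Cy^{\mu-2}.$$

On the remaining event $\mathcal B=\mathcal A\cap\{\ell>y/2\}$ we have $q\le3\ell$. The term $\beta(q)$ therefore contributes $O(y^{-3})$ by (15). The term $\bar\beta$ vanishes when the two blocks coincide, since $\beta$ is odd. By (19), its contribution is at most

$$\int_0^\infty|\beta(q)|\,P(\mathcal B,\ \Delta X>0)\,dq.$$

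The range $q\ge1$ again gives $O(y^{-3})$. For $q<1$, the event requires a block longer than $y/4$ to have an endpoint in $[0,q]$. Such blocks have mean density $\langle|I(0)|^{-1};|I(0)|>y/4\rangle$, so the probability is at most $Cqy^{-3}$. Since $\mu>-1$, the integral converges at $0$. Altogether $|r(y)|\le Cy^{\mu-2}$, uniformly in $k$ and in the cutoffs.

*Removal of the cutoffs.* The functions $g$ converge pointwise. Along a subsequence on which $r(1)$ converges, the integrated form of (16) shows that $r$ converges too. For (17), dominated convergence applies because $|{\rm Im}\,g|\le k\langle\Delta X\rangle=kq$.

*The variance.* Apply (20) with $\varphi(\xi)=\xi$, with the cutoffs in place. We have $\langle\xi\rangle=0$ by symmetry, and $\langle\xi(q)\xi(0)\rangle\to0$ by the Riemann–Lebesgue lemma. Hence $\langle\xi(q)\xi(0)\rangle=B_0(q)+r(q)|_{k=0}$, and

$$V(q)=2\langle\xi^2\rangle-2B_0(q)+O(q^{\mu-2}).$$

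As the cutoffs are removed, $V$ and $\beta$ converge, and the error is uniformly small at large $q$. So $2\langle\xi^2\rangle-2B_0$ converges to a function $V_*$ with $V_*'=2\lambda q^{\mu-1}$.

For $\mu<0$ we have $\langle\xi^2\rangle\to a_n$ and $B_0\to-\lambda q^\mu/\mu$. For $\mu>0$ we have $B_0(0)-B_0(q)\to\lambda q^\mu/\mu$, so $\sigma_v^2-\langle\xi^2\rangle$ converges to a finite limit $d_n$. This proves (18).

Finally, let $\eta=\xi-v_0=(U^c-U)'$. On each block, integration by parts gives $\int\xi\eta\,dq=\int(U^c-U)\,dq\le0$. Thus $\sigma_v^2-\langle\xi^2\rangle\ge\langle\eta^2\rangle$. For $\mu>0$ the limit of the right side is positive, because a fractional Brownian motion with linear drift is not monotone. So $d_n>0$. ∎

### B. A formula for the spectrum

With cutoffs, the measure $da(x)=(1-\partial_xv)\,dx$ is the image of Lebesgue measure under $X$. Its second-moment measure is $\int P(\Delta X\in dx)\,dq$, and its spectrum on $k\neq0$ is $k^2E(k)$. Hence, as distributions on $k>0$,

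$$k^2E(k)=\frac1\pi\int_0^\infty{\rm Re}\,g\,dq.\tag{22}$$

Integration against a test function turns the right side into $\int\langle H(\Delta X)\rangle dq$, with $H$ a Schwartz function. By (15), this integrand is uniformly $O((1+q)^{-2})$. So the limiting spectrum exists and satisfies (22).

For $q\ge1$ put $g_*=\exp(ikq-k^2V_*/2)$, which solves $g_*'=\theta g_*$. Let $w$ stand for either $g$ or $g-g_*$. In both cases $(w-k^2r)'=\theta w$.

Suppose $f$ is smooth and supported in $[Q,4Q]$, with $Q\ge\max(1,1/k)$ and $|f^{(j)}|\le C_jAQ^{-j}$. Writing $Tf=-(f/\theta)'$ and integrating by parts,

$$\int fw=\int(Tf)\,w-k^2\int(Tf)\,r.$$

On the support, $|\theta|$ is comparable to $\vartheta=k+k^2Q^{\mu-1}$, and $|\theta^{(j)}|\le C_j\vartheta Q^{-j}$. Hence $|T^jf|\le C_jA(Q\vartheta)^{-j}$. Five iterations give

$$\Big|\int fw\Big|\le CAQ(kQ)^{-5}\sup_{[Q,4Q]}|w|+CAk^2Q^{\mu-2}/\vartheta.\tag{23}$$

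Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For dyadic pieces of $\beta$ we have $A=Q^{\mu-1}$, and (23) is summable over the pieces. So $\int_0^\infty\chi(q/Q)\beta\,{\rm Im}\,g\,dq$ converges as $Q\to\infty$, locally uniformly in $k$.

Now multiply (17) by $-Q^{-1}\chi'(y/Q)$ and integrate over $y$. The left side tends to zero, by (23) and the bound on $r$. Comparing with (22), we find that $E$ is continuous on $k>0$ and

$$E(k)=\frac{\lambda}{\pi k}\lim_{Q\to\infty}\int_0^\infty\chi(q/Q)\,q^{\mu-1}\,{\rm Im}\,g(q)\,dq.\tag{24}$$

### C. Small wavenumbers

We claim that, for some $\epsilon>0$ and all small $k$,

$$|g-g_*|\le Ck^2\big[q^{\mu-2}+k^\epsilon(1+kq)^2\big],\qquad q\ge1.\tag{25}$$

For $q\le q_1=k^{-1/8}$, Taylor's formula and (15) give $|g-g_*|\le k^2|V-V_*|/2+Ck^3q^3$, which suffices.

For $q\ge q_1$ put $z=g-g_*-k^2r$, so that $z'=\theta z+k^2\theta r$. Since ${\rm Re}\,\theta\le0$,

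$$|z(q)|\le|z(q_1)|+Ck^2\int_1^q(k+k^2p^{\mu-1})\,p^{\mu-2}dp.$$

Here $|z(q_1)|\le Ck^{2+\epsilon}$. With $\gamma=\max(\mu-1,\tfrac12)<1$, the integral is at most $C(kq^\gamma+k^2q^{2\gamma})\le Ck^{1-\gamma}(1+kq)^2$. This proves (25).

Extend $g_*$ to $(0,1)$ using (18) if $\mu\ge0$, and using $V_*=0$ there if $\mu<0$. We show that replacing $g$ by $g_*$ in (24) changes the result by $o(k^{1-\mu})=o(k^{n+2})$.

*The range $q<1$.* By (15), $|{\rm Im}\,g-\sin kq|\le Ck^3q$. The corresponding difference for $g_*$ is zero if $\mu<0$ and $O(k^3q^{1/2})$ otherwise. The contribution is $O(k^2)$.

*The range $1\le q\le2/k$.* If $\mu>0$, (25) bounds the contribution by

$$Ck\int_1^{2/k}q^{\mu-1}(q^{\mu-2}+k^\epsilon)\,dq=o(k^{1-\mu}).$$

If $\mu\le0$, we use that $e^{-ikq}g_*$ is real and that $\langle\Delta\xi\rangle=0$. These give

$$|{\rm Im}(g-g_*)|\le kq\,|g-g_*|+k^3\langle|\Delta\xi|^3\rangle.$$

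By (15) and (25), the contribution is $O(k^2|\ln k|^{5/2}+k^{1-\mu+\epsilon})$.

*The remaining range.* Decompose $1-\chi(kq)$ into dyadic pieces, with $Q=s/k$ and $s=1,2,4,\dots$. By (23) and (25), each piece contributes at most

$$Ck^{1-\mu}\Big[s^{\mu-3}(k^{2-\mu}+k^\epsilon)+s^{\mu-2}\min(1,k^{2-\mu}s^{\mu-1})\Big].$$

The sum over $s$ is $o(k^{1-\mu})$ by dominated convergence.

We have proved

$$E(k)=\frac{\lambda}{\pi k}\int_0^\infty q^{\mu-1}\sin(kq)\,e^{-k^2V_*(q)/2}dq+o(k^{n+2}).\tag{26}$$

It remains to evaluate this integral. For $|\mu|<1$ we use $\int_0^\infty s^{\mu-1}\sin s\,ds=\Gamma(\mu)\sin(\pi\mu/2)$.

For $\mu<0$, the exponential equals $1-a_nk^2+O(k^2\min(1,q^\mu)+k^4)$. Substituting $s=kq$ and using dominated convergence gives $k^n-a_nk^{n+2}+o(k^{n+2})$.

For $\mu=0$, the main term of (26) equals

$$\frac{2}{\pi k}e^{-\omega k^2/2}\,k^{2k^2}\,\Gamma(-2k^2)\sin(-\pi k^2)=k^{-1}-2k\ln(1/k)+O(k).$$

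For $\mu>0$, it equals

$$e^{d_nk^2}\,\frac{\lambda k^n}{\pi}\,{\rm Im}\int_0^\infty s^{\mu-1}e^{is-\zeta s^\mu}ds,\qquad\zeta=\frac\lambda\mu k^{n+3}.$$

Rotate the contour to $\arg s=\pi/4$, where $e^{is}$ decays exponentially and ${\rm Re}\,s^\mu\ge0$. Taylor's formula in $\zeta$ can then be integrated term by term, with a remainder of the order of the first omitted power. The $j$-th integral is $\Gamma((j+1)\mu)e^{i(j+1)\pi\mu/2}$. This gives (8) and completes the proof of Theorem 3. ∎

## VI. Discussion

The picture of [3, 6] is confirmed for $n>1$, with a uniform error estimate that reaches the outer region.

For $n<1$ the picture has to be amended. The $k^2$ term is the first correction only when $n\ge0$. Its negative sign, observed in [6] for white noise, occurs at no other exponent in that range. For $-1<n<0$ the first correction is $-t^2E(t)k^2E_0(k)$, so it is fixed by the energy that remains. For $n<-1$ the free-streaming series comes first. Shocks then add $t^2k^2E_0(k)$ multiplied by the energy they have dissipated.

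The Brownian case gives an independent check of this last coefficient. For $n=-2$ and $\alpha=1$, the increments of $a(x,t)$ are those of an inverse Gaussian subordinator [9], with third cumulant $12\pi^2t^4$ per unit length. A velocity jump of size $s$ dissipates $\int v^2dx$ at the rate $s^3/6$. The mean dissipation rate is therefore $2\pi^2t$, and $d_{-2}=\pi^2$. On the other hand, $c_1=0$ and $c_2=-\pi^2$. The corrections in (8) cancel, in agreement with the known invariance of the $k^{-2}$ spectrum [10].

Several questions remain open. At $n=1$ we obtain the order and sign of the correction, but not a limiting constant. We have no closed form for $A_n$, $a_n$ or $d_n$ at general $n$. Finally, Theorem 1 reaches the $k^{-2}$ region for arbitrarily large fixed $kL$, but it is not uniform as $kL\to\infty$.

## Appendix. Technical estimates

### A. Moments of the maximum

We use the units of Section III. Rice's formula gives

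$$P\big(\max_{[0,\ell]}\psi_0>z\big)\le(1+\ell/2\pi)\,e^{-z^2/2}.$$

Taking $\ell=L$ and $z=h+y/h$ proves the first bound in (13).

For the second, let $z=h-y/h$ with $0\le y\le h$. Let $\mathcal N$ count the points $j/h\in[0,L]$ at which $\psi_0>z$. Its mean is comparable to $Le^{-z^2/2}$, and hence to $e^y$.

Two values with correlation $\rho$ both exceed $z$ only if their sum exceeds $2z$. This has probability at most $z^{-1}e^{-z^2/(1+\rho)}$. Also $\rho(x)\le1-c\min(x^2,1)$. We split the variance of $\mathcal N$ according to the separation of the two points.

- For separations $j/h\le1$, the probability above is at most $Ch^{-1}e^{-z^2/2}e^{-cj^2}$. These pairs contribute $O(e^y)$.
- Separations between $1$ and $L^\gamma$ contribute at most $L^{1+\gamma-2/(2-c)+o(1)}$. This is $o(1)$ for a small $\gamma>0$.
- For larger separations, the covariance of the two indicators is $(2\pi)^{-1}\int_0^\rho e^{-z^2/(1+s)}(1-s^2)^{-1/2}ds=O(L^{-\gamma\delta}e^{-z^2})$. These pairs contribute $O(h^2L^{-\gamma\delta}e^{2y})=o(1)$.

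Chebyshev's inequality gives $P(\mathcal N=0)\le Ce^{-y}$, which proves (13).

Finally, $M_0\ge h(\psi_0(0)-h)$. The Cauchy–Schwarz inequality then gives $\langle|M_0|^p;M_0<-h\rangle\le C_ph^{2p}e^{-h/2}$. Hence all moments of $M_0$ are bounded.

### B. Bounds for the Lagrangian map

Put $m(q)=\int_q^{q+1}v_0$ and $W(a)=\psi_0(a)-\psi_0(0)+a\,m(0)$. The variance of $W(a)$ is

$$\int|e^{ika}-1-a(e^{ik}-1)|^2k^{-2}E_0(k)\,dk.$$

It is finite for the pure power law, and it is $O(|a|^{2\gamma})$ at large $a$ for every $\gamma>\max(1,(1-n)/2)$. The increments of $W$ are Hölder continuous in mean square, with the same growth.

Standard Gaussian supremum bounds therefore give some $\gamma<2$ for which $\Lambda=\sup_a|W(a)|(1+|a|)^{-\gamma}$ has all moments, with the ratio tending to zero at infinity. The fields with spectra (3) can be realized as conditional expectations of this $W$. They satisfy the same moment bounds, and they converge in this weighted norm by martingale convergence.

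Put $K=C(1+\Lambda)^{2/(2-\gamma)}$. The function $a^2/2-W(a)$ lies between the parabolas $a^2/4-K$ and $3a^2/4+K$, and so does its convex envelope. The slope of the envelope is $X-m(0)$, which is therefore $O(K)$ on $[-1,1]$. A contact point $a$ of the supporting line at $0$ satisfies $a^2/4\le CK(1+|a|)$. Hence $|I(0)|\le CK$.

The field $\xi(q)-m(q)$ is thus homogeneous with bounded moments. The Gaussian variable $m(q)-m(0)$ has variance at most $C(1+\int_1^qs^{\mu-1}ds)$ for $q\ge1$. This gives the bound on $\Delta\xi$ in (15). For $q\le1$, monotonicity of $X$ gives $\lfloor1/q\rfloor\langle\Delta X^3\rangle\le\langle(X(1)-X(0))^3\rangle\le C$.

As the cutoffs are removed, the convex envelopes converge. Their slopes converge wherever the limiting slope is continuous. By homogeneity, a fixed $q$ is almost surely such a point. The moment bounds then give convergence of $\Delta X$ in every $L^p$. If $n>-1$, then $m(0)$ converges as well, and hence so does $\xi(0)$.

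### C. Gradient of the Lagrangian map

Keep the cutoffs in place. The slope of the convex envelope is

$$X(q)=\sup_{p<q}\,\inf_{p'>q}\frac1{p'-p}\int_p^{p'}(s+v_0(s))\,ds.$$

Adding $f$ to $v_0$ therefore changes $X$ by at most $\sup|f|$. This is at most $\sigma_v$ times the Cameron–Martin norm of $f$. A functional with this Lipschitz property is Malliavin differentiable, and its two-sided directional derivatives exist almost surely [18, Sec. 5.11].

Fix $f$, and let $\dot X$ be the derivative in this direction. Almost surely it exists for almost every $q$. On a block, the difference quotients are nondecreasing in $q$ for positive increments and nonincreasing for negative ones. So $\dot X$ is constant on blocks.

For $\varphi\in C_c^1$ we have $\int\varphi(X)(X-q-v_0)\,dq=0$. Differentiating gives

$$\int\varphi'(X)\dot X\,(X-q-v_0)\,dq+\int\varphi(X)(\dot X-f)\,dq=0.$$

The first integral vanishes, because $X-q-v_0$ has zero block averages. The second shows that $\dot X-\bar f$, itself a function of $X$, is orthogonal to every $\varphi(X)$. Hence $\dot X=\bar f$ almost everywhere. By homogeneity this holds almost surely at each fixed $q$.
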